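\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Teichm\"uller's and Royden's theorems for laminations]{Teichm\"uller's and Royden's theorems for Riemann surface laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a compact lamination by hyperbolic Riemann surfaces. We prove that Teichm\"uller's existence and uniqueness theorem holds on $\LL$ for measure-valued quadratic differentials, and that the Kobayashi and Teichm\"uller metrics on $T(\LL)$ are equal. No hypothesis is made on the transverse dynamics.
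\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be a compact Riemann surface lamination whose leaves are all covered by the unit disk $\D$. Sullivan \cite{SullivanBounds,SullivanLinking} attached to $\LL$ a complex Banach manifold $T(\LL)$, its Teichm\"uller space. A point $\tau\in T(\LL)$ is a class of leafwise smooth, transversely continuous Beltrami coefficients. Two coefficients are equivalent if they give the same boundary values on the universal cover of every leaf. The Teichm\"uller distance from the basepoint $[0]$ to $\tau$ is $\frac12\log K(\tau)$, where
$$
k(\tau)=\inf_{\mu\in\tau}\|\mu\|_\infty,\qquad K(\tau)=\frac{1+k(\tau)}{1-k(\tau)}.
$$

For a closed surface, two theorems describe this metric. By Teichm\"uller's theorem, $\tau$ has a unique extremal coefficient, of the form $k\bar\varphi/|\varphi|$ with $\varphi$ a holomorphic quadratic differential. By Royden's theorem \cite{Royden}, the metric is the Kobayashi metric. Gardiner extended the latter to all Riemann surfaces (see \cite{GardinerLakic}).

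To our knowledge, this theory has been extended only to particular laminations. Sullivan proved a Gr\"otzsch inequality and the almost geodesic principle for the solenoids of expanding circle maps (see \cite{SullivanBounds} and \cite[Chapter VI]{deMeloVanStrien}). \v Sari\'c \cite{SaricSolenoid} proved the Reich--Strebel inequality and Royden's theorem for the universal hyperbolic solenoid, which has an invariant transverse measure. On that solenoid, Epstein, Markovic and \v Sari\'c \cite{EMS} showed that a generic class contains no Teichm\"uller map of a transversely continuous differential.

We prove both theorems for every $\LL$. In the first we use Sullivan's space $A(\LL)$ of measure-valued holomorphic quadratic differentials. In a flow box, $\Phi\in A(\LL)$ is a family of holomorphic quadratic differentials $\varphi$ on the plaques, integrated against a transverse measure that need not be invariant. It determines an area measure $|\Phi|$ of finite mass $\|\Phi\|$ and a direction field $\theta=\varphi/|\varphi|$ (see Section \ref{sec:prelim}). The Dirichlet integral of the horizontal foliation of $\Phi$ in the conformal structure $\mu$ is
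$$
D_\Phi(\mu)=\int_\LL p(\mu\theta)\,d|\Phi|,\qquad\text{where}\quad p(z)=\frac{|1+z|^2}{1-|z|^2}.
$$
Define its extremal length at $\tau$ by $\Ext_\tau(\Phi)=\inf_{\mu\in\tau}D_\Phi(\mu)$.

\begin{thm}\label{thm:teich}
Let $\LL$ be a compact lamination by hyperbolic Riemann surfaces. Let $\tau\in T(\LL)\setminus\{[0]\}$, $k=k(\tau)$ and $K=K(\tau)$.
\begin{enumerate}
\item The supremum of $\Ext_\tau(\Phi)/\|\Phi\|$ over $A(\LL)\setminus\{0\}$ equals $K$, and it is attained.
\item It is attained at $\Phi$ if and only if $k\bar\varphi/|\varphi|$ represents $\tau$ on $|\Phi|$-almost every leaf.
\item For such $\Phi$, every Borel coefficient $\nu$ with $|\nu|\le k$ that represents $\tau$ on $|\Phi|$-almost every leaf equals $k\bar\varphi/|\varphi|$ almost everywhere.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:royden}
For every compact lamination $\LL$ by hyperbolic Riemann surfaces, the Kobayashi and Teichm\"uller metrics on $T(\LL)$ are equal, as are their infinitesimal forms.
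\end{thm}

For closed surfaces, part (1) of Theorem \ref{thm:teich} is Kerckhoff's formula \cite{Kerckhoff} and part (2) is due to Marden and Strebel \cite{MardenStrebel}. \v Sari\'c \cite{SaricExtremal} extended their criterion to infinite surfaces whose Fuchsian group is of the first kind; there the supremum need not be attained. The words ``almost every leaf'' cannot be removed. For example, if $\LL=X\times[0,1]$ with $X$ closed, then $\Phi$ must live on the leaves that are deformed the most. By part (3), weakening the regularity required of the coefficients does not lower $k(\tau)$.

Theorem \ref{thm:royden} applies to all foliations of closed manifolds by hyperbolic Riemann surfaces, such as the Hirsch foliation studied in \cite{AlvarezLessa}. It also applies to Sullivan's Teichm\"uller space of expanding circle maps \cite{SullivanLinking}.

Both theorems follow from a version of the Reich--Strebel inequality \cite{ReichStrebel}.

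\begin{thm}\label{thm:ineq}
Let $\Phi\in A(\LL)$. If Borel Beltrami coefficients $\mu$ and $\nu$ are equivalent on $|\Phi|$-almost every leaf, then
$$
\|\Phi\|^2\le D_{-\Phi}(\mu)\,D_\Phi(\nu).
$$
\end{thm}

The usual length-area arguments meet two obstacles here. A leaf may have infinite $|\varphi|$-area and no exhaustion with relatively small boundaries. Also, $\varphi$ is defined on a leaf only up to a positive factor, so there is no straight-line flow on $\LL$ to average over. We avoid long trajectories altogether. We bound the stretching of heights from below by $1$ plus the divergence of a vector field that is independent of that factor, and we show that this divergence has mean zero. The proof is in Section \ref{sec:ineq} and does not depend on Sections \ref{sec:teich} and \ref{sec:royden}.

{\it Open problems:} Describe the measure classes of the maximizing differentials. Decide whether, for minimal $\LL$ and generic $\tau$, the leaves of a maximizer can be taken to form an amenable equivalence relation.

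\section{The quadratic differentials on a lamination}\label{sec:prelim}

\subsection{The Teichm\"uller space}
The space $\LL$ is compact and metrizable, and it is covered by finitely many flow boxes $\D\times T$. The changes of coordinates are locally of the form $(z,t)\mapsto(H_t(z),g(t))$ with $H_t$ holomorphic. A leafwise tensor is {\it smooth} if all its leafwise derivatives exist and are continuous on $\LL$.

We use the Poincar\'e metric $\rho=|dz|/(1-|z|^2)$ on $\D$ and the metric it induces on the leaves. Its area element is $dA$, and its distance is $d_\D(0,z)=\artanh|z|$. By Candel's theorem \cite{Candel}, $\rho$ is smooth on $\LL$, and the universal covering maps $\D\to\LL$ of the leaves form a compact space.

A {\it Beltrami coefficient} is a Borel leafwise $(-1,1)$-form $\mu$ with $\|\mu\|=\sup|\mu|<1$. Lift $\mu$ to the universal cover $\D$ of a leaf, and let $f^\mu$ be the quasiconformal self-map of $\D$ with this coefficient that fixes $1,i,-1$. Two coefficients $\mu,\nu$ are {\it equivalent on the leaf} if $f^\mu=f^\nu$ on $\partial\D$. The space $T(\LL)$ consists of the smooth coefficients modulo equivalence on every leaf. A coefficient {\it represents $\tau$ on a leaf} if it is equivalent there to the elements of $\tau$. The Teichm\"uller metric is
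$$
d_T(\tau,\tau')=\inf_{\mu\in\tau,\ \nu\in\tau'}\ \sup_{x\in\LL}d_\D(\mu(x),\nu(x)).
$$

Let $\CC$ be the Banach space of continuous $(-1,1)$-forms. Let $\HH\subset\CC$ be the closed subspace of the forms $\bar\psi\rho^{-2}$, with $\psi$ a leafwise holomorphic quadratic differential. The elements of $\HH$ are smooth. We use the following basic facts, which come from applying the Ahlfors--Bers theory on each leaf (see \cite{SullivanLinking}, and \cite{GardinerLakic} for the disk).
\begin{itemize}
\item[(T1)] The function $d_T$ is a metric and $d_T([0],\tau)=\artanh k(\tau)$. A smooth coefficient $\mu$ defines a new lamination $\LL^\mu$. The change of basepoint $T(\LL)\to T(\LL^\mu)$ is a biholomorphic isometry that sends $[\mu]$ to $[0]$.
\item[(T2)] The Bers map is a holomorphic map $B$ from the unit ball of $\CC$ to $\HH$. We have $B(\mu)=B(\nu)$ exactly when $\mu$ and $\nu$ are equivalent on every leaf, and $B$ is the identity on the unit ball of $\HH$ (Ahlfors--Weill). Thus $B$ gives a holomorphic chart around $[0]$.
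\end{itemize}
The derivative $P=dB_0$ is a projection of $\CC$ onto $\HH$. On the universal cover of a leaf, $P\mu(z)$ is the integral of $\mu$ against a bounded holomorphic function. A smooth vector field $V$ on $\LL$ has bounded Poincar\'e length, so its lifts vanish on $\partial\D$. By Stokes' theorem, $P(\bar\partial V)=0$.

\subsection{Measure-valued differentials}
Following Sullivan \cite{SullivanBounds}, let $A(\LL)$ be the space of bounded linear functionals $\Phi$ on $\CC$ such that $\Phi(\bar\partial V)=0$ for every smooth vector field $V$. For $\mu\in\CC$, the Hahn--Banach theorem gives
\begin{equation}\label{eq:HB}
\|\mu\|_*:=\inf_V\|\mu-\bar\partial V\|=\max\{\re\Phi(\mu):\Phi\in A(\LL),\ \|\Phi\|\le1\}.
\end{equation}
By the Riesz theorem, $\Phi(\mu)=\int_\LL\mu\theta\,d|\Phi|$, where $|\Phi|$ is a positive measure of mass $\|\Phi\|$ and $\theta$ is a Borel $(1,-1)$-form of modulus one. For $\|\Phi\|=1$ and $c\ge0$, expanding the square gives
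\begin{equation}\label{eq:align}
\int_\LL|\mu\theta-c|^2\,d|\Phi|\le\|\mu\|^2-2c\re\Phi(\mu)+c^2.
\end{equation}

A statement holds {\it on almost every leaf} if it holds on a Borel union of leaves of full $|\Phi|$-measure. A {\it pair} $(x,y)$ is a homotopy class of leafwise paths with fixed endpoints. Equivalently, it is a pair of points of the universal cover of a leaf, up to deck transformations. We use the same letter for a point and its lift. Part (2) of the next lemma is a mass transport principle.

\begin{lem}\label{lem:structure}
Let $\Phi\in A(\LL)\setminus\{0\}$. After a change of $\theta$ on a null set, the following hold.
\begin{enumerate}
\item On the universal cover of almost every leaf there is a holomorphic quadratic differential $\varphi\not\equiv0$, unique up to a positive factor, with $\theta=\varphi/|\varphi|$ off its zeros.
\item Let $w=|\varphi|\rho^{-2}$. For every Borel function $F\ge0$ of pairs,
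\begin{equation}\label{eq:MTP}
\int_\LL\int_\D F(x,y)\,dA(y)\,d|\Phi|(x)=\int_\LL\int_\D F(y,x)\frac{w(y)}{w(x)}\,dA(y)\,d|\Phi|(x).
\end{equation}
\item A Borel set is $|\Phi|$-null if and only if it has zero area in almost every leaf.
\end{enumerate}
\end{lem}

\begin{proof}
In a flow box $\D\times T$, let $m$ be the projection of $|\Phi|$ to $T$, and let $m_t$ be the conditional probability measures on the plaques. Test $\Phi$ on $\bar\partial V$ for $V=a(t)v(z)\partial/\partial z$. Here $a\in C_c(T)$, and $v$ runs over a countable $C^1$-dense subset of $C_c^\infty(\D)$. We find that $\bar\partial(\theta m_t)=0$ as a distribution for almost every $t$. By Weyl's lemma, $\theta m_t=\varphi_t(z)|dz|^2$ with $\varphi_t\not\equiv0$ holomorphic. The function $\varphi_t(z)$ is Borel, since it is the integral of $\theta m_t$ against a radial bump centered at $z$. Thus $\Phi$ is given in the box by the measure $\varphi_t(z)|dz|^2dm(t)$.

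Let $\varphi'_{t'}$ and $m'$ be the corresponding objects in a second box. Consider a sub-box of the overlap on which the change of coordinates is $(H_t(z),g(t))$. The differentials have isolated zeros. Hence both $m$ and $g^*m'$ are equivalent, on the transversal of the sub-box, to the projection of the restriction of $|\Phi|$. Comparing the two expressions for $\Phi$, we get for almost every $t$
\begin{equation}\label{eq:cocycle}
\varphi_t=c(t)\,H_t^*\varphi'_{g(t)},\qquad c=\frac{d(g^*m')}{dm}\in(0,\infty).
\end{equation}
Countably many such sub-boxes cover all overlaps, and the maps $g$ preserve null sets. So the leaves that contain an exceptional plaque lie in a null Borel union of leaves. On every other leaf, \eqref{eq:cocycle} continues $\varphi_t$ analytically along all paths. This proves (1).

Now let $g$ be the holonomy along a chain of sub-boxes. By the chain rule, the continuation of $\varphi_t$ along the chain is $c(t)\varphi'_{g(t)}$, again with $c=d(g^*m')/dm$. The pairs that follow the chain are parametrized by $(z,z',t)$, their endpoints being $(z,t)$ and $(z',g(t))$. There are countably many chains, so it suffices to prove \eqref{eq:MTP} for $F$ supported on the pairs of one chain. The left side is then the integral of $F$ against
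$$
w_t(z)\,dA(z)\,dA(z')\,dm(t).
$$
The right side is its integral against
$$
\frac{w_t(z)}{c(t)w'_{g(t)}(z')}\,dA(z)\cdot w'_{g(t)}(z')\,dA(z')\,c(t)\,dm(t).
$$
These measures agree, which proves (2). For (3), take $F(x,y)=\mathbf 1_E(y)$, where $E$ is the given set.
\end{proof}

By linearity, \eqref{eq:MTP} also holds for real $F$ when its left side is finite for $|F|$.

\section{The existence and uniqueness of the Teichm\"uller maps}\label{sec:teich}

For $|z|\le r<1$ we have $p(z)\le(1+r)/(1-r)$, with equality only at $z=r$. Hence $\Ext_\tau(\Phi)\le K(\tau)\|\Phi\|$. Taking the infimum over $\nu\in\tau$ in Theorem \ref{thm:ineq}, we obtain
\begin{equation}\label{eq:lower}
D_{-\Phi}(\mu)\ge\|\Phi\|/K(\tau)\qquad\text{for all }\mu\in\tau.
\end{equation}
In the rest of this section we fix $\tau\ne[0]$, write $k=k(\tau)$ and $K=K(\tau)$, and choose $\mu_n\in\tau$ with $\|\mu_n\|\to k$.

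\subsection{A necessary condition for almost extremal coefficients}
The first step is the variational argument of Hamilton and Krushkal (see \cite{GardinerLakic,SullivanBounds}).

\begin{lem}\label{lem:HK}
We have $\|\mu_n\|_*\to k$.
\end{lem}

\begin{proof}
Suppose not. After passing to a subsequence, there are $\epsilon\in(0,k)$ and $\sigma_n=\bar\partial V_n$ with $\|\mu_n-\sigma_n\|\le k-\epsilon$. Then $\|\sigma_n\|\le2$ and $P\sigma_n=0$. So $\|B(t\sigma_n)\|=O(t^2)$ as $t\downarrow0$, uniformly in $n$. By (T2), $B(t\sigma_n)$ belongs to the class $[t\sigma_n]$, and therefore $d_T([0],[t\sigma_n])=O(t^2)$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
\artanh k\le\sup_\LL d_\D(t\sigma_n,\mu_n)+O(t^2).
\end{equation}
Where $|\mu_n|\le k-\epsilon/2$, we have $d_\D(t\sigma_n,\mu_n)\le\artanh(k-\epsilon/2)+O(t)$. At the remaining points, $\mu_n$ lies in a fixed compact subset of $\D\setminus\{0\}$, and
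$$
\frac{\re(\sigma_n\bar\mu_n)}{|\mu_n|}\ge|\mu_n|-|\mu_n-\sigma_n|\ge\frac\epsilon2.
$$
At these points Taylor's formula gives
$$
d_\D(t\sigma_n,\mu_n)=\artanh|\mu_n|-t\frac{\re(\sigma_n\bar\mu_n)}{|\mu_n|}+O(t^2)\le\artanh\|\mu_n\|-\frac{t\epsilon}2+O(t^2).
$$
All error terms are uniform in $n$. Fixing a small $t$ and letting $n\to\infty$ contradicts \eqref{eq:triangle}.
\end{proof}

\subsection{The limit of a maximizing sequence}
The unit ball of $A(\LL)$ is weak-$*$ compact, but a limit of unit vectors could have smaller norm. Theorem \ref{thm:ineq} rules this out, because it allows us to test a whole maximizing sequence against one fixed coefficient.

\begin{prop}\label{prop:limit}
There is $\Phi\in A(\LL)$ with $\|\Phi\|=1$ such that a subsequence of $\mu_n$ converges to $k\bar\theta$ at $|\Phi|$-almost every point.
\end{prop}

\begin{proof}
By Lemma \ref{lem:HK} and \eqref{eq:HB}, there are $\Phi_n\in A(\LL)$ of norm one with $\re\Phi_n(\mu_n)\to k$. By \eqref{eq:align}, $\int|\mu_n\theta_n-k|^2d|\Phi_n|\to0$. Since $p$ is Lipschitz on compact subsets of $\D$, we get $D_{-\Phi_n}(\mu_n)\to p(-k)=1/K$. Theorem \ref{thm:ineq} then gives
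$$
\liminf_{n\to\infty}D_{\Phi_n}(\mu_j)\ge K\qquad\text{for each fixed }j.
$$
Put $\hat\mu_j=\mu_j/(1-|\mu_j|^2)\in\CC$ and $\hat k=k/(1-k^2)$. Expanding $p$, we have
$$
D_{\Phi_n}(\mu_j)\le\frac{1+\|\mu_j\|^2}{1-\|\mu_j\|^2}+2\re\Phi_n(\hat\mu_j).
$$
Let $\Phi\in A(\LL)$ be a weak-$*$ accumulation point of $\Phi_n$. Letting first $n\to\infty$ and then $j\to\infty$, we obtain
$$
\liminf_{j\to\infty}\re\Phi(\hat\mu_j)\ge\frac12\Big(K-\frac{1+k^2}{1-k^2}\Big)=\hat k.
$$
Since $\|\hat\mu_j\|\to\hat k>0$ and $\|\Phi\|\le1$, it follows that $\|\Phi\|=1$. By \eqref{eq:align}, $\hat\mu_j\theta\to\hat k$ in $L^2(|\Phi|)$, and hence almost everywhere along a subsequence. The map $z\mapsto z/(1-|z|^2)$ is a homeomorphism of $\D$ onto $\mathbb C$. Therefore $\mu_j\theta\to k$ almost everywhere along that subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:teich}}
For $\Phi\in A(\LL)$ of norm one, consider the following conditions.
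\begin{itemize}
\item[(a)] A subsequence of $\mu_n$ converges to $k\bar\theta$ at $|\Phi|$-almost every point.
\item[(b)] The coefficient $k\bar\theta$ represents $\tau$ on almost every leaf.
\item[(c)] $\Ext_\tau(\Phi)=K$.
\end{itemize}

Assume (a). By Lemma \ref{lem:structure}(3), on almost every leaf the subsequence converges almost everywhere with respect to area. On such a leaf, the corresponding maps $f^{\mu_n}$ converge to $f^{k\bar\theta}$ uniformly on $\overline\D$. Their boundary values do not depend on $n$, so (b) holds.

Assume (b), and let $\nu$ be a Borel coefficient that represents $\tau$ on almost every leaf. Since $D_{-\Phi}(k\bar\theta)=1/K$, Theorem \ref{thm:ineq} gives $D_\Phi(\nu)\ge K$. Taking $\nu\in\tau$ proves (c). If instead $|\nu|\le k$, then $p(\nu\theta)\le K$ everywhere. So equality holds almost everywhere, which means $\nu\theta=k$. This is the uniqueness asserted in part (3).

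Assume (c). Put $K_n=(1+\|\mu_n\|)/(1-\|\mu_n\|)$. The function $K_n-p(\mu_n\theta)$ is nonnegative, and its integral is at most $K_n-K\to0$. Along a subsequence, $p(\mu_n\theta)\to K$ almost everywhere. Since $\|\mu_n\|\to k$, this forces $\mu_n\theta\to k$, which is (a).

The three conditions are thus equivalent, and by Proposition \ref{prop:limit} some $\Phi$ satisfies them. Together with the bound $\Ext_\tau(\Phi)\le K\|\Phi\|$, this proves the theorem. \qed

\section{The equality of the Kobayashi and Teichm\"uller metrics}\label{sec:royden}

As in \cite{Royden}, we show that the Teichm\"uller metric has curvature at most $-4$ on holomorphic disks, in a suitable sense, and then use the maximum argument of the Ahlfors--Schwarz lemma.

\subsection{A mean value inequality}
In this subsection, $G$ is a holomorphic map from a neighborhood of $0\in\mathbb C$ to $T(\LL)$ with $G(0)=[0]$. We regard it as a map to $\HH$ by (T2), and we put $v=G'(0)$ and $c=\|v\|_*$.

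\begin{lem}\label{lem:lift}
For every $C_0$ there is $r_0>0$ with the following property. If $\sigma=\bar\partial V$ and $\|\sigma\|\le C_0$, then there is a holomorphic map $\lambda\mapsto\mu_\lambda\in\CC$, defined for $|\lambda|<r_0$, such that
$$
\mu_\lambda\in G(\lambda),\qquad\|\mu_\lambda\|\le\tfrac12,\qquad\mu_\lambda=\lambda(v+\sigma)+O(\lambda^2).
$$
\end{lem}

\begin{proof}
The map $\Psi(\mu)=\mu-P\mu+B(\mu)$ fixes $0\in\CC$, and its derivative there is the identity. So it has a holomorphic inverse near $0$, with values in the ball of radius $1/2$. Set $\mu_\lambda=\Psi^{-1}(\lambda\sigma+G(\lambda))$. Applying $P$ to this equation gives $B(\mu_\lambda)=G(\lambda)$. Hence $\mu_\lambda=\lambda\sigma+P\mu_\lambda$, which is smooth.
\end{proof}

We have $d_T(G(a),G(b))\le\sup_\LL d_\D(\mu_a,\mu_b)$. Minimizing over $\sigma$, we deduce
\begin{equation}\label{eq:lip}
\limsup_{a,b\to0,\ a\ne b}\frac{d_T(G(a),G(b))}{|a-b|}\le c.
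\end{equation}

\begin{prop}\label{prop:mean}
As $r\downarrow0$,
$$
\frac1{2\pi}\int_0^{2\pi}e^{-2d_T(G(0),G(re^{i\alpha}))}\,d\alpha\le e^{-2\artanh(cr)}+O(r^4).
$$
\end{prop}

\begin{proof}
We may assume $c>0$. By \eqref{eq:HB}, there is $\Phi\in A(\LL)$ of norm one with $\re\Phi(v)=c$, and there are $\nu_n=v+\bar\partial V_n$ with $\|\nu_n\|\to c$. Since $\Phi(\nu_n)=\Phi(v)$, inequality \eqref{eq:align} shows that $\nu_n\theta\to c$ in $L^2(|\Phi|)$.

Lemma \ref{lem:lift} gives lifts $\lambda\nu_n+\epsilon_{n}(\lambda)$ of $G$, bounded by $1/2$ on a disk that does not depend on $n$. The Taylor series of $\epsilon_n$ begins with the term of degree two. Hence, for $\lambda=re^{i\alpha}$ with $r$ small,
\begin{equation}\label{eq:error}
\|\epsilon_n(\lambda)\|\le Cr^2,\qquad\int_0^{2\pi}e^{-i\alpha}\epsilon_n(re^{i\alpha})\,d\alpha=0.
\end{equation}
By the Cauchy estimates, $C$ is independent of $n$. Inequality \eqref{eq:lower} for the differential $e^{-i\alpha}\Phi$ reads
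$$
e^{-2d_T(G(0),G(\lambda))}\le\int_\LL p\big(-r\nu_n\theta-e^{-i\alpha}\epsilon_n(\lambda)\theta\big)\,d|\Phi|.
$$
Expand $p$ to first order at the point $-r\nu_n\theta$, which does not depend on $\alpha$, and average over $\alpha$. By \eqref{eq:error}, the linear term disappears and the remainder is $O(r^4)$, uniformly in $n$. So the mean in the statement is at most
$$
\int_\LL p(-r\nu_n\theta)\,d|\Phi|+O(r^4).
$$
As $n\to\infty$, the integral tends to $p(-cr)=e^{-2\artanh(cr)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:royden}}
Let $G_0:\D\to T(\LL)$ be holomorphic. Fix $s\in(0,1)$ and put $G(\lambda)=G_0(s\lambda)$. Define
$$
N(\lambda)=\limsup_{a,b\to\lambda,\ a\ne b}\frac{d_T(G(a),G(b))}{d_\D(a,b)}.
$$
This function is upper semicontinuous. By \eqref{eq:lip} and (T1), $G_0$ is locally Lipschitz. So $N$ is finite and tends to $0$ at $\partial\D$, and it attains a maximum $L$. Then $G$ is $L$-Lipschitz from $d_\D$ to $d_T$.

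After precomposing $G$ with an automorphism of $\D$ and changing the basepoint, we may assume that $N(0)=L$ and $G(0)=[0]$. By \eqref{eq:lip}, $L\le c=\|G'(0)\|_*$. Therefore $d_T(G(0),G(\lambda))\le c\artanh|\lambda|$, and Proposition \ref{prop:mean} gives
$$
e^{-2c\artanh r}\le e^{-2\artanh(cr)}+O(r^4).
$$
Taking logarithms, we get $cr+c^3r^3/3\le cr+cr^3/3+O(r^4)$. Thus $c^3\le c$, and $L\le c\le1$.

Letting $s\to1$, we see that no holomorphic disk increases distances. Hence $d_T\le d_K$, where $d_K$ is the Kobayashi metric. The disks $\lambda\mapsto[\lambda\mu/\|\mu\|]$ with $\mu\in\tau$ show that $d_K([0],\tau)\le d_T([0],\tau)$. By (T1), $d_K=d_T$.

It remains to compare the infinitesimal metrics, and it suffices to do so at $[0]$. The Teichm\"uller norm of $v\in\HH$ is $\|v\|_T=\inf\{\|\nu\|:\nu\text{ smooth},\ P\nu=v\}$. The same disks give $\|v\|_K\le\|v\|_T$, and $P\bar\partial V=0$ gives $\|v\|_T\le\|v\|_*$. Finally, let $G:\D\to T(\LL)$ be holomorphic with $G(0)=[0]$. Since $G$ is $1$-Lipschitz, the first order terms in Proposition \ref{prop:mean} show that $\|G'(0)\|_*\le1$. Therefore $\|v\|_*\le\|v\|_K$. \qed

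\section{The inequality for the Dirichlet integrals}\label{sec:ineq}

We prove Theorem \ref{thm:ineq}. We may assume $\Phi\ne0$. We discard the leaves on which $\mu$ and $\nu$ are not equivalent or Lemma \ref{lem:structure}(1) fails.

On the universal cover of a remaining leaf, put $h=(f^\nu)^{-1}\circ f^\mu$. This is the unique map that is conformal from the structure $\mu$ to the structure $\nu$ and is the identity on $\partial\D$. By uniqueness, it does not depend on the choice of covering map and it commutes with the deck group. So it descends to a map of the leaves. This map is Borel, by the continuous dependence of $f^\mu$ on $\mu$ under bounded convergence in measure.

The self-maps of $\D$ with a given dilatation bound and identity boundary values form a compact family, which is invariant under conjugation by automorphisms of $\D$. Hence there is $R$, independent of the leaf, such that
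\begin{equation}\label{eq:R}
d_\D(x,h(x))\le R\qquad\text{for all }x.
\end{equation}
Fix a smooth kernel $\kappa(x,y)\ge0$ on $\D\times\D$ that depends only on $d_\D(x,y)$, vanishes for $d_\D(x,y)\ge1$, and satisfies $\int_\D\kappa(x,y)\,dA(y)=1$.

\subsection{The upper bound for the stretching of heights}
The Jacobian $J=h^*|\varphi|/|\varphi|$ does not change when $\varphi$ is rescaled, so it is a function on $\LL$.

\begin{lem}\label{lem:change}
For every Borel function $q\ge0$ on $\LL$, we have $\int_\LL(q\circ h)J\,d|\Phi|=\int_\LL q\,d|\Phi|$.
\end{lem}

\begin{proof}
Apply \eqref{eq:MTP} to $F(x,y)=\kappa(h(x),y)\,q(h(x))\,J(x)$. The left side is $\int(q\circ h)J\,d|\Phi|$. By a change of variables in $\D$, the inner integral on the right side equals
$$
\frac1{w(x)}\int_\D\kappa(y,x)\,q(y)\,w(y)\,dA(y).
$$
This does not involve $h$. So the left side has the same value as for $h=\mathrm{id}$.
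\end{proof}

Let $\zeta=\xi+i\eta$ be a natural parameter of $\varphi$. Let $\partial_s$ be the vertical vector field of unit $\varphi$-length, which is defined up to sign off the zeros. The factor by which $h$ stretches heights along vertical trajectories is
$$
a=|(h^*d\eta)(\partial_s)|=\frac{|d\xi\wedge h^*d\eta|}{|\varphi|}.
$$
It is also a function on $\LL$.

\begin{lem}\label{lem:upper}
We have $\big(\int_\LL a\,d|\Phi|\big)^2\le D_{-\Phi}(\mu)D_\Phi(\nu)$.
\end{lem}

\begin{proof}
For a real $1$-form $\omega$, let $e_\mu(\omega)=\omega\wedge*_\mu\omega$ be its energy density in the conformal structure $\mu$. In the natural parameter, $\mu$ has the value $\mu\theta$. A direct computation gives
$$
e_\mu(d\xi)=p(-\mu\theta)|\varphi|,\qquad e_\nu(d\eta)=p(\nu\theta)|\varphi|.
$$
Since $h$ is conformal from $\mu$ to $\nu$, we have $e_\mu(h^*d\eta)=h^*e_\nu(d\eta)$. The pointwise inequality $|\omega\wedge\omega'|^2\le e_\mu(\omega)e_\mu(\omega')$ therefore yields
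$$
a^2\le p(-\mu\theta)\,\big(p(\nu\theta)\circ h\big)\,J.
$$
The Cauchy--Schwarz inequality and Lemma \ref{lem:change} finish the proof.
\end{proof}

\subsection{The lower bound for the stretching of heights}
Theorem \ref{thm:ineq} follows from Lemma \ref{lem:upper} and the next proposition.

\begin{prop}
We have $\int_\LL a\,d|\Phi|\ge\|\Phi\|$.
\end{prop}

\begin{proof}
{\it Step 1: the vertical displacement.} On the universal cover of a leaf, let $\delta(x,y)$ be the infimum of $\int|\im(\sqrt\varphi\,dz)|$ over the paths from $x$ to $y$. This is a pseudometric. In a simply connected domain, a vertical arc has the least height among all paths with the same endpoints (see \cite[\S24]{Strebel}). Thus, if $\gamma:(s_-,s_+)\to\D$ is a maximal vertical trajectory parametrized by $\varphi$-length, then
$$
\delta(\gamma(s),\gamma(s'))=|s-s'|.
$$
For $y\in\D$ define
$$
\pi_\gamma(y)=\frac12\lim_{s\uparrow s_+}\big(s-\delta(y,\gamma(s))\big)+\frac12\lim_{s\downarrow s_-}\big(s+\delta(y,\gamma(s))\big).
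$$
Both expressions are monotone in $s$. For any $s_0$, they eventually stay within $\delta(y,\gamma(s_0))$ of $s_0$. So the limits exist and are finite, whether or not $\gamma$ has finite length. The function $\pi_\gamma$ is $1$-Lipschitz for $\delta$, and $\pi_\gamma(\gamma(s))=s$. At a point $x=\gamma(s)$, put
$$
b(x)=\pi_\gamma(h(x))-s.
$$
Then
\begin{equation}\label{eq:b}
|b(x)|\le\delta(x,h(x)).
\end{equation}

In each rectangle of a natural parameter, the quasiconformal map $h$ is absolutely continuous on almost every vertical segment. On such a segment, the increments of $\pi_\gamma\circ h\circ\gamma$ are bounded by the integrals of $a$. Hence $b$ is absolutely continuous there, and $b'=\partial_sb$ satisfies
\begin{equation}\label{eq:key}
|1+b'|\le a\qquad\text{almost everywhere.}
\end{equation}

Translating the parameter $s$ does not change $b$. Reversing it changes the signs of both $b$ and $\partial_s$. Replacing $\varphi$ by $c\varphi$, with $c>0$, multiplies $b$ by $\sqrt c$ and $\partial_s$ by $1/\sqrt c$. Therefore the vector field $W=b\,\partial_s$ and the function $b'$ are independent of all choices, and they descend to $\LL$. They are Borel, since they are obtained from $\varphi$ and $h$ by solving a differential equation and taking countable infima and limits. By \eqref{eq:key}, it suffices to prove that $\int_\LL b'\,d|\Phi|=0$.

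{\it Step 2: integrability.} By \eqref{eq:key} and Lemma \ref{lem:upper}, $b'\in L^1(|\Phi|)$. The Poincar\'e length of $W$ is $|W|=|b|w^{-1/2}$. Let $w_R(x)$ be the maximum of $w$ on the closed Poincar\'e disk of radius $R$ about $x$. By \eqref{eq:R} and \eqref{eq:b}, $|b|\le R\,w_R^{1/2}$. Since $w_R\ge w$, the mean value inequality for $\varphi$ gives
$$
|W|(x)\le R\,\frac{w_R(x)}{w(x)}\le C\int_{d_\D(x,y)\le R+1}\frac{w(y)}{w(x)}\,dA(y),
$$
where $C$ depends only on $R$. Apply \eqref{eq:MTP} to the indicator function of $\{d_\D(x,y)\le R+1\}$. It shows that the right side has finite $|\Phi|$-integral. Thus $|W|\in L^1(|\Phi|)$.

{\it Step 3: integration by parts on a leaf.} We claim that
\begin{equation}\label{eq:parts}
\int_\D(\chi b'+W\chi)\,w\,dA=0\qquad\text{for all }\chi\in C_c^\infty(\D).
\end{equation}
Since $h\in W^{1,2}_{\mathrm{loc}}$, the function $a$ is locally integrable for $w\,dA=|\varphi|$, and so is $b'$. If $\chi$ is supported in a rectangle of a natural parameter, then the integrand is $\partial_\eta(\chi b)\,d\xi\,d\eta$, and \eqref{eq:parts} follows from Fubini's theorem. By a partition of unity, \eqref{eq:parts} holds whenever the support of $\chi$ contains no zero of $\varphi$.

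In general, cut $\chi$ off in Euclidean disks of radius $\epsilon$ about the finitely many zeros in its support, using a function with gradient $O(1/\epsilon)$. By \eqref{eq:b}, $|b||\varphi|^{1/2}$ is locally bounded. So the derivative of the cutoff contributes $O(\epsilon)$ to the integral. Letting $\epsilon\to0$ proves \eqref{eq:parts}.

{\it Step 4: integration by parts on $\LL$.} Define
$$
F(x,y)=\kappa(x,y)\,b'(x)+W_x\kappa(x,y),
$$
where $W_x$ differentiates in the first variable. By Step 2, the left side of \eqref{eq:MTP} is finite for $|F|$, so \eqref{eq:MTP} applies to $F$. Since $\int_\D\kappa(x,y)\,dA(y)$ is identically $1$, we have $\int_\D F(x,y)\,dA(y)=b'(x)$. On the other hand, \eqref{eq:parts} with $\chi=\kappa(\cdot,x)$ gives $\int_\D F(y,x)\,w(y)\,dA(y)=0$. Therefore $\int_\LL b'\,d|\Phi|=0$, and by \eqref{eq:key},
\[
\|\Phi\|=\int_\LL(1+b')\,d|\Phi|\le\int_\LL a\,d|\Phi|.\qedhere
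\]
\end{proof}

\end{document}
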